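\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vb}{v_\star}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Maxwellian asymptotics for viscoelastic particles]{Boltzmann equation for viscoelastic particles: a short proof of the Maxwellian asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso and Lods proved that a freely cooling gas of viscoelastic hard spheres, rescaled by its temperature, converges to a Maxwellian at an explicit algebraic rate. We obtain the same rate by a short argument which dispenses with pointwise lower bounds on the solution, with the propagation of Sobolev regularity, and with Villani's entropy dissipation theorem. The initial datum is only required to be square integrable with finite moments, and the restitution coefficient need not be smooth.
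\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a spatially homogeneous gas of inelastic hard spheres which receives no energy from outside. Its velocity distribution $f(\tau,w)\ge0$, with $\tau\ge 0$ and $w\in\R^3$, solves
\begin{equation}\label{be}
\partial_\tau f=\Q_e(f,f),\qquad f(0,\cdot)=f_0 .
\end{equation}
Our aim is a simpler proof of the main theorem of Alonso and Lods \cite{AL14} on the long time behavior of $f$. We begin by describing the model.

\subsection{Collision mechanism}
Two particles with velocities $v,\vb$ and relative velocity $u=v-\vb$, colliding in the direction $n\in\Sp$, leave with velocities
\begin{equation}\label{coll}
v'=v-\eta(u\cdot n)\,n,\qquad \vb'=\vb+\eta(u\cdot n)\,n,\qquad \eta(r)=\frac{1+e(|r|)}{2}\,r .
\end{equation}
Here $e$ is the coefficient of normal restitution. The collision preserves momentum and lowers $|v|^2+|\vb|^2$ by $\frac12\big(1-e^2(|u\cdot n|)\big)(u\cdot n)^2$.

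\begin{defi}
Let $\gamma>0$. An absolutely continuous function $e:[0,\infty)\to(0,1]$ is of class $\mathcal R_\gamma$ if $e$ is non-increasing, $r\mapsto re(r)$ is increasing, and $(1-e(r))/r^\gamma$ has a finite positive limit as $r\to0$.
\end{defi}

Viscoelastic spheres correspond to $\gamma=1/5$, see \cite{BP}. The two monotonicity conditions give $0\le re(r)-se(s)\le r-s$ for $0\le s\le r$. Hence $\eta$ is Lipschitz, and
\begin{equation}\label{eta}
\eta(0)=0,\qquad \tfrac12\le\eta'\le1 .
\end{equation}
Moreover, for some constants $c,C>0$,
\begin{equation}\label{egamma}
c\min(r^\gamma,1)\le 1-e(r)\le Cr^\gamma\qquad\forall\, r\ge0 .
\end{equation}

\subsection{Weak form of the Boltzmann operator}
Set $\mathrm d\Gamma=\frac1{2\pi}|u\cdot n|\dd n\dd\vb\dd v$. The hard-sphere operator is $\Q_e(f,h)=\Q_e^+(f,h)-f\nu_h$, where
\[
\int_{\R^3}\Q_e^+(f,h)\,\varphi\dd v=\int f(v)h(\vb)\varphi(v')\dd\Gamma,\qquad \nu_h(v)=\int_{\R^3}|v-\vb|\,h(\vb)\dd\vb .
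\]
The elastic operator $\Q_1$ corresponds to $e\equiv1$. In that case the collision exchanges the components of $v$ and $\vb$ along $n$, and it preserves $\Gamma$. Also $\Q_1^+(f,h)=\Q_1^+(h,f)$, because under $|u\cdot n|\dd n$ both $v'$ and $\vb'$ are uniformly distributed on the sphere of diameter $[v,\vb]$.

\subsection{Boltzmann model and main result}
We assume throughout that
\begin{equation}\label{init}
0\le f_0\in L^2(\R^3),\qquad \int f_0=1,\qquad\int wf_0=0,\qquad \int |w|^kf_0<\infty\quad\forall\,k\ge0 .
\end{equation}
By the Cauchy theory of \cite{MMR} (see also \cite{AL10}), equation \eqref{be} has a unique global nonnegative solution. It conserves mass and momentum, and all its moments are bounded on bounded time intervals. The energy $\E(\tau)=\int|w|^2f(\tau,w)\dd w$ is positive and non-increasing. We write $\E_0=\E(0)$.

\subsubsection{Rescaled variables}
As in \cite{AL14}, define $z$, $t$, $g$ and $\xi$ by
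\begin{equation}\label{resc}
z=\sqrt{\frac{\E(\tau)}{\E_0}},\qquad t=\int_0^\tau z,\qquad f(\tau,w)=z^{-3}g\Big(t,\frac wz\Big),\qquad \xi(t)=-\frac{\mathrm d}{\mathrm dt}\log z\ge0 .
\end{equation}
Then $g(t)$ has mass $1$, momentum $0$ and energy $\E_0$, and
\begin{equation}\label{eqg}
\partial_tg+\xi\,\nabla\cdot(vg)=\Q_{e_t}(g,g),\qquad e_t(r)=e(zr).
\end{equation}
The Maxwellian with the same mass, momentum and energy is\footnote{The formula for $\M_0$ in \cite{AL14} omits the factors $3$. We follow the definition given there in words.}
\[
\M_0(v)=\Big(\frac{3}{2\pi\E_0}\Big)^{3/2}\exp\Big(-\frac{3|v|^2}{2\E_0}\Big).
\]

\subsubsection{Maxwellian intermediate asymptotic state}
For a constant restitution coefficient close to $1$, the rescaled solution converges to a profile which is not Maxwellian \cite{MM09}. When $\gamma>0$, collisions become elastic as the gas cools, and a Maxwellian profile is expected. This was predicted for a pseudo-Maxwellian model in \cite{BCG}, and proved for hard spheres in \cite{AL14}. We establish the result in the following form.

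\begin{theo}\label{main}
Let $e$ be of class $\mathcal R_\gamma$ with $\gamma>0$, and let $f_0$ satisfy \eqref{init}. For every $\varepsilon>0$ there are constants $C_1,C_2$, depending on $\varepsilon$, $e$ and $f_0$, such that
\[
\|g(t)-\M_0\|_{L^1}\le C_1\,\xi(t)^{\frac1{2(1+\varepsilon)}}\le C_2\Big(1+\frac{\gamma}{1+\gamma}\,t\Big)^{-\frac1{2(1+\varepsilon)}}\qquad\forall\,t\ge0 .
\]
\end{theo}

\begin{nb}
This contains \cite[Theorem 1.4]{AL14}. There $f_0$ lies in a Sobolev space of high order $m_0$ with all polynomial weights, which implies the integrability in \eqref{init}. Here $m_0=0$ suffices, and the hypotheses of \cite{AL14} on the derivatives $e^{(k)}$ are not needed. The notation of \cite{AL14} also allows an anisotropic angular kernel, but the proof given there (Section 5) is for the hard-sphere kernel, and so is ours.
\end{nb}

\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$, $\|h\|_p=\|h\|_{L^p}$ and $\|h\|_{L^1_k}=\int|h|\la v\ra^k$. As usual $G_\star$, $G'$, $G'_\star$ stand for $G(\vb)$, $G(v')$, $G(\vb')$. The positive constants $c,C$ may change from line to line and never depend on time. The notation $a\asymp b$ means $cb\le a\le Cb$.

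We call a family of nonnegative functions \emph{tame} if its members have mass $1$, momentum $0$ and energy $\E_0$, and it is bounded in $L^2$ and in $L^1_k$ for every $k$. The relative entropy and the \emph{elastic} entropy dissipation are
\[
\Hh(G)=\int G\log\frac G{\M_0},\qquad \D(G)=\frac14\int(G'G'_\star-GG_\star)\log\frac{G'G'_\star}{GG_\star}\dd\Gamma\in[0,\infty].
\]

\subsection{Method of proof and plan of the paper}
The proof in \cite{AL14} treats \eqref{eqg} as a perturbation of the elastic equation and applies Villani's inequality $\D\ge c\,\Hh^{1+\varepsilon}$ \cite{V03}. That inequality requires an exponential lower bound and Sobolev bounds of high order. Most of \cite{AL14} is spent on proving these uniformly in time, with the help of the regularity theory of \cite{AL13}. We keep the perturbative entropy scheme, but the only information we need on $g$ is the following.

\begin{theo}\label{bounds}
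Under the assumptions of Theorem \ref{main}, the variable $t$ ranges over $[0,\infty)$, the family $\{g(t)\}_{t\ge0}$ is tame, and $\xi\asymp z^\gamma\asymp(1+t)^{-1}$.
\end{theo}

These bounds are known \cite{AL10}, and \cite{AL14} quotes them. We include a short proof. Two observations make them sufficient.

First, the gain operator sees its second argument only through the Radon transform, which gains one derivative in $\R^3$. One integration by parts therefore compares $\Q_e$ with $\Q_1$ in $L^1$ for functions that are merely in $L^2$.

Second, the entropy dissipation inequality holds on tame families with no further hypothesis, if one passes through the Hellinger distance.

\begin{theo}\label{eep}
For every tame family and every $\varepsilon>0$, there are $c,c_\varepsilon>0$ such that each member $G$ of the family satisfies
\[
\D(G)\ge c\,\big\|\sqrt G-\sqrt{\M_0}\big\|_2^2\ge c_\varepsilon\,\Hh(G)^{1+\varepsilon}.
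\]
\end{theo}

Apart from the Cauchy theory, the only result of kinetic theory that we use without proof is the classical spectral gap of the linearized elastic operator, stated in \eqref{gap}.

Several ideas are borrowed. To control $\log g$ we mix $g$ with a vanishing proportion of $\M_0$, a device due to Carlen, Carvalho and Lu \cite{CCL}. The smoothing of the gain operator and its use in compactness arguments are due to Lions \cite{Li}, and the link with the Radon transform to Wennberg \cite{We}. Formula \eqref{carl} is a form of Carleman's representation, see \cite{AL10} for the inelastic case. The closest predecessors of Theorem \ref{eep} are \cite{TV,V03} and the relaxed version of Villani's theorem in \cite{AGT}. Its proof follows the pattern of Bianchi and Egnell \cite{BE}: a spectral gap near the minimizer, and compactness away from it. Square roots are a standard way of linearizing $\D$ in the theory of hydrodynamic limits. The idea of bounding the temperature from below through an $L^p$ norm comes from \cite{MM06,AL10}.

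Section \ref{sec:pre} contains the two estimates on $\Q_e^+$. In Section \ref{sec:cond} we deduce Theorem \ref{main} from Theorems \ref{bounds} and \ref{eep}, which are proved in Sections \ref{sec:bounds} and \ref{sec:eep} respectively.

\section{Preliminaries: the gain operator and the Radon transform}\label{sec:pre}

In this section we use only \eqref{eta}, and the constants do not depend on $e$. The results thus apply to every $e_t$ and to $e\equiv1$. Since $|u|$ and $\la v'\ra$ are both at most $\la v\ra\la\vb\ra$,
\begin{equation}\label{bil}
\|\Q^+_e(f,h)\|_{L^1_k}+\|f\nu_h\|_{L^1_k}\le2\|f\|_{L^1_{k+1}}\|h\|_{L^1_{k+1}}\qquad\forall\,k\ge0 .
\end{equation}

Let $\Ra h(n,s)$ be the integral of $h$ over the plane $\{v\cdot n=s\}$. The Fourier transform of $\Ra h(n,\cdot)$ is $\varrho\mapsto\widehat h(\varrho n)$. By Plancherel's theorem and polar coordinates, for $h\in L^1\cap L^2$,
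\begin{equation}\label{planch}
\|\Ra h\|^2_{L^2(\Sp\times\R)}=c\int_{\R^3}\frac{|\widehat h(\zeta)|^2}{|\zeta|^2}\dd\zeta,\qquad \|\partial_s\Ra h\|_{L^2(\Sp\times\R)}=c\,\|h\|_2 .
\end{equation}
Both $v'$ and $|u\cdot n|$ depend on $\vb$ only through $r=(\vb-v)\cdot n$. Using the symmetry $(n,r)\mapsto(-n,-r)$, we get
\begin{equation}\label{carl}
\int\Q_e^+(f,h)\,\varphi=\frac1\pi\int_{\R^3}f(v)\int_{\Sp}\int_0^\infty r\,\Ra h(n,v\cdot n+r)\,\varphi\big(v+\eta(r)n\big)\dd r\dd n\dd v .
\end{equation}

\begin{lemme}\label{L2}
For $f\in L^1_1$ and $h\in L^1_1\cap L^2$,
\[
\|\Q_e^+(f,h)\|_2\le C\|f\|_1\|\Ra h\|_{2}\le C\|f\|_1\|h\|_1^{2/3}\|h\|_2^{1/3}.
\]
\end{lemme}

\begin{proof}
By \eqref{eta} we have $r^2\le8\eta^2\eta'$. Polar coordinates centered at $v$ then give
\[
\int_{\Sp}\int_0^\infty r^2\varphi\big(v+\eta(r)n\big)^2\dd r\dd n\le8\|\varphi\|_2^2 .
\]
The first inequality follows from \eqref{carl} by Cauchy--Schwarz. For the second, split the integral in \eqref{planch} at $|\zeta|=\Lambda$ to get $\|\Ra h\|_2^2\le C(\Lambda\|h\|_1^2+\Lambda^{-2}\|h\|_2^2)$, and optimize in $\Lambda$.
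\end{proof}

\begin{lemme}\label{diff}
If $h\in L^2$ is supported in $\{|v|\le L\}$, then
\[
\|\Q_e^+(h,h)-\Q_1^+(h,h)\|_1\le C\big(1-e(2L)\big)L^{5/2}\|h\|_1\|h\|_2 .
\]
\end{lemme}

\begin{proof}
Let $\varphi$ be continuous with $|\varphi|\le1$. Fix $v$ with $|v|\le L$, and fix $n$ such that $\Ra h(n,\cdot)\in H^1(\R)$, which holds for almost every $n$ by \eqref{planch}. For $r\ge0$ put
\[
p(r)=r\,\Ra h(n,v\cdot n+r),\qquad\Phi(r)=\int_0^r\varphi(v+sn)\dd s,\qquad q(r)=r-\eta(r).
\]
The function $p$ vanishes at $0$ and for $r\ge2L$. The function $q$ is non-decreasing with $q(0)=0$, and $|\Phi\circ\eta-\Phi|\le q$. We have
\[
\varphi(v+\eta n)-\varphi(v+rn)=(\Phi\circ\eta-\Phi)'+q'\,\varphi(v+\eta n).
\]
Multiply by $p$ and integrate. Integrating by parts in the first term, and using $\|p\|_\infty\le\|p'\|_1$ in the second, we obtain
\[
\Big|\int_0^\infty p(r)\big[\varphi(v+\eta(r)n)-\varphi(v+rn)\big]\dd r\Big|\le2q(2L)\|p'\|_1=2L\big(1-e(2L)\big)\|p'\|_1 .
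\]
Now $\|p'\|_1\le\|h\|_1+(2L)^{3/2}\|\partial_s\Ra h(n,\cdot)\|_2$ and $\|h\|_1\le CL^{3/2}\|h\|_2$. By \eqref{planch}, it follows that $\int_{\Sp}\|p'\|_1\dd n\le CL^{3/2}\|h\|_2$. We conclude by \eqref{carl}.
\end{proof}

\section{Long time behavior: conditional proof of Theorem \ref{main}}\label{sec:cond}

In this section we take Theorems \ref{bounds} and \ref{eep} for granted. Set
\[
\delta=\frac1{2+t},\qquad G=(1-\delta)g+\delta\M_0 .
\]
The family $\{G(t)\}_{t\ge0}$ is tame, $G\ge\delta\M_0$, and $\xi\asymp z^\gamma\asymp\delta$. By \eqref{eqg},
\[
\partial_tG+\xi\,\nabla\cdot(vG)=S:=(1-\delta)\Q_{e_t}(g,g)-\delta^2(\M_0-g)+\delta\xi\,\nabla\cdot(v\M_0).
\]
We write $S=\Q_1(G,G)+W$. Each of $S$, $W$, $\Q_1^+(G,G)$ and $G\nu_G$ is bounded in absolute value by a constant times
\[
U:=\Q^+_{e_t}(g,g)+\Q_1^+(G,G)+\la v\ra^2(g+\M_0).
\]

\begin{lemme}\label{rem}
For every $\theta\in(0,1)$ and $p\ge1$,
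\[
\|W\|_1\le C_\theta\,\delta^{1-\theta},\qquad\int U\,|\log G|^p\le C_p\,|\log\delta|^p .
\]
\end{lemme}

\begin{proof}
By \eqref{bil}, $W$ differs from $\Q_{e_t}^+(g,g)-\Q_1^+(g,g)$ by $O(\delta)$ in $L^1$. For $L\ge1$, replacing $g$ by $g\mathbf 1_{|v|\le L}$ in this difference costs at most $C_kL^{-k}$, for any $k$, by \eqref{bil} and the moment bounds. By \eqref{egamma}, $1-e_t(2L)\le C\delta L^\gamma$. Lemma \ref{diff} therefore gives
\[
\|W\|_1\le C\delta L^{\gamma+5/2}+C_kL^{-k}.
\]
The first claim follows by taking $L^{\gamma+5/2}=\delta^{-\theta}$ and $k$ large.

Since $G\ge\delta\M_0$, we have $|\log G|^p\le C_p\big(|\log\delta|^p+\la v\ra^{2p}+\sqrt G\big)$. By \eqref{bil}, $U$ is bounded in every $L^1_k$. By Cauchy--Schwarz,
\[
\int U\sqrt G\le\|\Q^+_{e_t}(g,g)\|_2+\|\Q_1^+(G,G)\|_2+\|g+\M_0\|_2\,\|G\|_{L^1_4}^{1/2},
\]
which is bounded by Lemma \ref{L2}. As $|\log\delta|\ge\log2$, the second claim follows.
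\end{proof}

\begin{lemme}\label{dH}
The function $H(t)=\Hh(G(t))$ is locally absolutely continuous, and
\[
H'+\D(G)=\int W\log G-3\xi .
\]
\end{lemme}

\begin{proof}
We undo the dilation, so that no derivative in $v$ is needed. The function
\[
F(t,w)=z^{-3}G(t,w/z)=(1-\delta)f(\tau,w)+\delta z^{-3}\M_0(w/z)
\]
is positive and, for almost every $w$, locally absolutely continuous in $t$, with $\partial_tF=z^{-3}S(t,w/z)$. By Lemma \ref{rem}, $\partial_t(F\log F)=(1+\log F)\,\partial_tF$ is integrable in $w$, locally uniformly in $t$. Since $\int S=0$, we get $\frac{\mathrm d}{\mathrm dt}\int F\log F=\int S\log G$.

The mass and energy of $G$ are constant, so $H=\int F\log F+3\log z+\text{const}$. Hence $H'=\int S\log G-3\xi$. Finally $\int\Q_1(G,G)\log G=-\D(G)$ by the usual symmetrization, in which every integral converges absolutely by Lemma \ref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
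Fix $\theta\in(0,\frac12)$. By H\"older's inequality and Lemma \ref{rem},
\[
\int|W|\,|\log G|\le\|W\|_1^{1-\theta}\Big(\int|W|\,|\log G|^{1/\theta}\Big)^{\theta}\le C\delta^{(1-\theta)^2}|\log\delta|\le C\delta^{1-2\theta}.
\]
Since $\xi\ge0$, Lemma \ref{dH} and Theorem \ref{eep} give
\[
H'+cH^{1+\theta}\le C\delta^{1-2\theta}.
\]
Let $\alpha=\frac{1-2\theta}{1+\theta}$ and $y=K\delta^\alpha$. Then $y'+cy^{1+\theta}\ge(cK^{1+\theta}-K)\,\delta^{1-2\theta}$. For $K$ large, $y$ is therefore a supersolution with $y(0)\ge H(0)$, and so $H\le K\delta^\alpha$. By the Csisz\'ar--Kullback--Pinsker inequality,
\[
\|g-\M_0\|_1\le2\|G-\M_0\|_1\le2\sqrt{2H}\le C\delta^{\alpha/2}.
\]
It remains to choose $\theta$ so small that $\alpha\ge1/(1+\varepsilon)$, and to recall that $\delta\asymp\xi\asymp(1+t)^{-1}$.
\end{proof}

\section{Entropy dissipation: proof of Theorem \ref{eep}}\label{sec:eep}

All collisions in this section are elastic. Put $\mu=\sqrt{\M_0}$ and $\psi=\sqrt G-\mu$, so that $\psi^2\le G+\M_0$. For a function $X(v,\vb)$, write $\Delta X=X(v',\vb')-X(v,\vb)$. The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives
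\begin{equation}\label{sqrt}
\sqrt{\D(G)}\ge\big\|\Delta\sqrt{GG_\star}\big\|_{L^2(\Gamma)} .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$ onto the span of $\mu$, $v_1\mu$, $v_2\mu$, $v_3\mu$, $|v|^2\mu$. The spectral gap for linearized hard spheres goes back to Hilbert and Carleman, see \cite[Chapter 7]{CIP} or \cite{BM}. It states that there is $\lambda>0$ such that
\begin{equation}\label{gap}
\big\|\Delta(\mu\phi_\star+\phi\mu_\star)\big\|_{L^2(\Gamma)}\ge\lambda\|\phi-\Pi\phi\|_2\qquad\forall\,\phi\in L^2(\la v\ra\dd v).
\end{equation}
(With $\phi=\mu h$, the square of the left side is the Dirichlet form $\int\M_0\M_{0\star}(h'+h'_\star-h-h_\star)^2\dd\Gamma$.)

\medskip
\noindent\emph{First step (near the Maxwellian).} By H\"older's inequality and the moment bounds,
\[
J:=\int\la v\ra^2\psi^2\le\|\psi\|_2^{3/2}\Big(\int\la v\ra^8(G+\M_0)\Big)^{1/4}\le C\|\psi\|_2^{3/2}.
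\]
The function $G-\M_0=2\mu\psi+\psi^2$ has zero mass, momentum and energy, so $\|\Pi\psi\|_2\le CJ$. Since $\Delta(\mu\mu_\star)=0$,
\[
\Delta\sqrt{GG_\star}=\Delta(\mu\psi_\star+\psi\mu_\star)+\Delta(\psi\psi_\star),\qquad\|\Delta(\psi\psi_\star)\|_{L^2(\Gamma)}\le2\|\psi\psi_\star\|_{L^2(\Gamma)}\le2J .
\]
Thus \eqref{sqrt} and \eqref{gap} give $\sqrt{\D(G)}\ge\lambda\|\psi\|_2-C\|\psi\|_2^{3/2}$. This proves the first inequality of the theorem when $\|\psi\|_2$ is small.

\medskip
\noindent\emph{Second step (away from the Maxwellian).} We always have $\|\psi\|_2^2\le\|G-\M_0\|_1\le2$. To finish the proof of the first inequality, it is thus enough to show that every tame sequence with $\D(G_j)\to0$ has a subsequence converging to $\M_0$ in $L^1$.

Extract a subsequence converging weakly in $L^2$ to some $G$. By the moment bounds, $\int G_j\varphi\to\int G\varphi$ for every $\varphi$ of polynomial growth. So $G$ has mass $1$, momentum $0$ and energy $\E_0$, and pointwise $\widehat G_j\to\widehat G$ and $\nu_{G_j}\to\nu_G>0$. It follows from \eqref{planch} that $\|\Ra(G_j-G)\|_2\to0$: use dominated convergence on $|\zeta|\le\Lambda$, and the bound $C\Lambda^{-2}$ for the rest of the integral. By the symmetry of $\Q_1^+$ and Lemma \ref{L2},
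\[
\Q_1^+(G_j,G_j)-\Q_1^+(G,G)=\Q_1^+(G_j+G,\,G_j-G)\longrightarrow0\quad\text{in }L^2 .
\]
On the other hand, by Cauchy--Schwarz and \eqref{sqrt},
\[
\|\Q_1(G_j,G_j)\|_1\le\int|\Delta(G_jG_{j\star})|\dd\Gamma\le C\sqrt{\D(G_j)}\longrightarrow0 .
\]
Along a further subsequence, $G_j=\big(\Q_1^+(G_j,G_j)-\Q_1(G_j,G_j)\big)/\nu_{G_j}$ therefore converges almost everywhere, necessarily to its weak limit $G$. By Scheff\'e's lemma it converges in $L^1$. By Fatou's lemma and \eqref{sqrt}, $G'G'_\star=GG_\star$ almost everywhere.

It is classical that this forces $G=\M_0$, and we recall the argument. For almost every $n$, the product $GG_\star$ is unchanged when the components of $v$ and $\vb$ along $n$ are exchanged. Taking Fourier transforms and using continuity, we get $\widehat G(\zeta+\zeta')=\widehat G(\zeta)\widehat G(\zeta')$ whenever $\zeta\perp\zeta'$. Differentiate at $\zeta'=0$. Since $\nabla\widehat G(0)=0$, the vector $\nabla\widehat G(\zeta)$ is parallel to $\zeta$. So $\widehat G(\zeta)=\chi(|\zeta|^2)$, with $\chi$ continuous, $\chi(0)=1$ and $\chi(a+b)=\chi(a)\chi(b)$. Hence $\chi$ is an exponential, and the value of the energy gives $G=\M_0$.

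\medskip
\noindent\emph{Third step (from the Hellinger distance to the entropy).} We have
\[
x\log x-x+1\le C(\sqrt x-1)^2(1+\log_+x)\qquad\forall\,x\ge0,
\]
because the ratio of the two sides has finite limits at $0$, $1$ and $\infty$. Take $x=G/\M_0$ and integrate against $\M_0$. With $Z=1+\log_+(G/\M_0)$ and $p=1+1/\varepsilon$, H\"older's inequality gives
\[
\Hh(G)\le C\int\psi^2Z\le C\|\psi\|_2^{2/(1+\varepsilon)}\Big(\int(G+\M_0)Z^p\Big)^{1/p}.
\]
The last integral is bounded on a tame family, since $Z^p\le C_p(\la v\ra^{2p}+G)$. This proves the second inequality. \qed

\section{Uniform bounds: proof of Theorem \ref{bounds}}\label{sec:bounds}

We return to the original variables, and set $m_k(\tau)=\int|w|^kf(\tau,w)\dd w$ and $N(\tau)=\|f(\tau)\|_2$. The first estimate below is a Povzner inequality.

\begin{lemme}\label{povz}
For $k\ge4$, the functions $m_k$ and $N$ are locally absolutely continuous, and
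\[
m_k'\le-c_km_{k+1}+C_km_1m_k,\qquad N'\le-\tfrac12m_1N+CN^{1/3}.
\]
\end{lemme}

\begin{proof}
By symmetry, $m_k'=\int_{|\vb|\le|v|}ff_\star\,Y\dd\Gamma$, where $Y=|v'|^k+|\vb'|^k-|v|^k-|\vb|^k$. Let $\beta=\frac12(1+e(|u\cdot n|))\in[\frac12,1]$ and $s=|v\cdot n|/|v|$. By \eqref{coll},
\[
|v'|\le a|v|+|\vb|,\qquad|\vb'|\le b|v|+|\vb|,\qquad\text{with }a^2=1-(2\beta-\beta^2)s^2,\quad b=\beta s .
\]
Since $a^2+b^2\le1$, $a^2\ge1-s^2$ and $b\ge s/2$, we have $a^k+b^k\le1-2a^2b^2\le1-\frac12s^2(1-s^2)$. Hence, for $|\vb|\le|v|$,
\[
Y\le-\tfrac12s^2(1-s^2)|v|^k+C_k|v|^{k-1}|\vb| .
\]
As $s|v|-|\vb|\le|u\cdot n|\le2|v|$, this gives $\int_{\Sp}Y|u\cdot n|\dd n\le-c|v|^{k+1}+C_k|v|^k|\vb|$. The first inequality follows, because $\iint_{|\vb|\le|v|}ff_\star|v|^{k+1}\ge\frac12m_{k+1}$.

Next we check that $N$ is locally bounded. By Duhamel's formula $f=\mathcal Tf$, where
\[
\mathcal Th(\tau)=f_0\exp\Big(-\int_0^\tau\nu_f\Big)+\int_0^\tau\exp\Big(-\int_\sigma^\tau\nu_f\Big)\Q_e^+(f,h)(\sigma)\dd\sigma .
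\]
The iterates $h_j=\mathcal T^j0$ increase to a fixed point $h\le f$. Since $\int\Q_e^+(f,h)=\int h\nu_f$, this fixed point has mass $1$, so $h=f$. By Lemma \ref{L2}, $\|h_{j+1}(\tau)\|_2\le\|f_0\|_2+C\int_0^\tau\|h_j\|_2^{1/3}$, which bounds all the iterates in $L^2$ on bounded time intervals.

We may now integrate $\frac12\partial_\tau f^2=f\,\Q_e^+(f,f)-\nu_ff^2$. Jensen's inequality gives $\nu_f\ge|w|$, and the triangle inequality gives $\nu_f\ge m_1-|w|$. So $\nu_f\ge m_1/2$, and Lemma \ref{L2} yields the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
\emph{First step (tameness).} Fix $k\ge4$. We compare the three velocity scales $\sqrt\E$, $\rho=m_k^{1/k}$ and $\ell=N^{-2/3}$. Taking $r^2=2\E$ in the inequality $1\le CNr^{3/2}+\E/r^2$ shows that $\ell\le C\sqrt\E$. Since $m_{k+1}\ge\rho\,m_k$ and $m_1\le\sqrt\E$, Lemma \ref{povz} gives
\[
(\log\rho)'\le-c\rho+C\sqrt\E,\qquad-(\log\ell)'\le-\tfrac13m_1+C\ell .
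\]
Choose $K\ge1$ so large that $(\log\rho)'\le-\frac c2\rho$ whenever $\rho>K\sqrt\E$, and put $A=\max(\rho,K\sqrt\E)$. There are two cases.

If $\rho>K\sqrt\E$, then $(\log A)'\le-\frac c2A$.

On the set of times where $\rho\le K\sqrt\E$, we have $A'=K(\sqrt\E)'\le0$ almost everywhere. There, H\"older's inequality $\E\le m_1^{2/3}m_4^{1/3}\le m_1^{2/3}\rho^{4/3}$ gives $m_1\ge A/K^3$.

In both cases, with new constants,
\[
\Big(\log\frac A\ell\Big)'\le-cA+C\ell=\ell\Big(C-c\,\frac A\ell\Big)\qquad\text{a.e.}
\]
Hence $A/\ell$ is bounded, and $\sqrt\E\le A\le C\ell\le C\sqrt\E$. This means that $m_k\le C\E^{k/2}$ and $N\le C\E^{-3/4}$. By \eqref{resc}, the family $\{g(t)\}$ is tame.

\medskip
\noindent\emph{Second step (cooling rate).} The energy loss in a collision and \eqref{resc} give
\[
\xi=\frac1{8\E_0}\int\big(1-e^2(z|u\cdot n|)\big)(u\cdot n)^2\,gg_\star\dd\Gamma .
\]
By \eqref{egamma} and the moment bounds, $\xi\le Cz^\gamma$. Conversely, by the $L^2$ bound there is $r_0>0$, independent of $t$, such that $\iint_{|u|\ge r_0}gg_\star\ge\frac12$. Since $z\le1$, \eqref{egamma} gives $1-e^2(zr)\ge cz^\gamma\min(r^\gamma,1)$, and therefore $\xi\ge cz^\gamma$.

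It follows that $\frac{\mathrm d}{\mathrm dt}z^{-\gamma}=\gamma\xi z^{-\gamma}\asymp1$, so $z^{-\gamma}\asymp1+t$. If $t$ remained bounded as $\tau\to\infty$, then $z$ would be bounded below, contradicting $t=\int_0^\tau z$.
\end{proof}

\section{Comments}\label{sec:com}

\subsection{The original variables}
Since $\tau=\int_0^t1/z$, Theorem \ref{bounds} gives $1+\tau\asymp(1+t)^{1+1/\gamma}$. This recovers Haff's law $\E\asymp(1+\tau)^{-2/(1+\gamma)}$, and Theorem \ref{main} becomes
\[
\big\|f(\tau)-z^{-3}\M_0(\cdot/z)\big\|_{L^1}\le C(1+\tau)^{-\frac{\gamma}{2(1+\gamma)(1+\varepsilon)}} .
\]
For $\gamma=1/5$ the exponent is $\frac1{12(1+\varepsilon)}$, in agreement with \cite[Remark 1.9]{AL14}. (The general formula displayed in \cite[Theorem 1.8]{AL14} omits the factor $2$ that this change of variables produces.)

\subsection{Rough data and constants}
It was suggested in \cite[Section 6.1]{AL14} that rapidly decaying $L^2$ data should converge at some algebraic rate, possibly a slower one. Theorem \ref{main} shows that no loss occurs. Because of the compactness argument in Section \ref{sec:eep}, our proof gives no numerical value for $C_1$ and $C_2$, although the exponent is explicit. We do not claim that this exponent is optimal.

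\end{document}
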